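# Branching at a separatrix by integration by parts: a short proof of the Freidlin–Hu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freidlin and Hu proved that the slow component of a weakly damped generalized Landau–Lifshitz system with a random initial point converges to a process that branches at a vertex of a graph. We derive this from one integration by parts. The same identity gives the averaged motion, the absence of delay at the vertex and the branching probabilities, with no analysis of trajectories near the saddle. A supplement treats their white-noise regularization.

## 1. Background and contribution

A weakly damped particle in a double well is captured by one of the wells, and the outcome is very sensitive to the initial point. Arnold [1] defined capture probabilities by randomizing that point and gave a formula for them. Brin and Freidlin [5] proved the formula. Freidlin and Hu [7, Theorem 3.1] proved convergence of the whole slow motion for generalized Landau–Lifshitz dynamics. This is the theorem we reprove.

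The proof in [7] follows [5]. It uses:

1. the classical averaging theorem away from the separatrix;
2. the asymptotic widths of the thin ribbons that form the two basins;
3. a $C^{1,\alpha}$ linearization of the saddle, uniform in the small parameter;
4. logarithmic bounds on each rotation near the separatrix, summed over the rotations;
5. the removal of initial points too close to a separatrix.

The sharpest result I know is Neishtadt's [12]. It allows further slow variables and has errors of order $\varepsilon|\ln\varepsilon|$. It too rests on detailed estimates near the separatrix. The familiar phase-volume argument (see [9] and the history in [12]) explains the formula, but presupposes that averaging is valid across the separatrix. Regularization by white noise was studied in [13, 5, 7].

**What is new.** The proof in Section 3 uses none of items 1–5 and no other averaging theorem. Its tools are the divergence theorem, weak compactness and uniqueness of Laplace transforms. It covers every absolutely continuous initial law, needs friction only on average in the interior, and does not use nondegeneracy of the critical points. Like [7], and unlike [12], it gives no rate.

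Testing against first integrals to remove a fast drift is a known device. It is used for transport equations in [4] and for diffusions in [2, 3, 6]; see also the PDE approach of [10]. The observation here is that it settles the separatrix crossing without any diffusion. The resolvents converge only weakly, and their limit is in general discontinuous at the vertex. A test function that does not vanish at the vertex gives exactly the one condition needed to determine that limit.

## 2. Setting and statement

We use the setting of [7]. Let $F,G$ be smooth functions and $\mathbf b$ a smooth vector field on $\mathbb R^3$. Consider

$$
\dot X^\varepsilon_t=\varepsilon^{-1}V(X^\varepsilon_t)+B(X^\varepsilon_t),\qquad
V=\nabla F\times\nabla G,\quad B=\nabla F\times(\nabla F\times\mathbf b). \tag{1}
$$

Vector fields act on functions by differentiation, so $VG=0$.

The surface $S=\{F=z,\ G\le g_*\}$ is a smooth closed disc on which $\nabla F\ne0$, with $G=g_*$ on $\partial S$. The function $G|_S$ has three critical points, all nondegenerate: two minima $O_1,O_3$ and a saddle at level $0<g_*$. The level set $\{G=0\}$ is a figure eight.

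Collapsing each component of each level set to a point gives a map $\pi:S\to\Gamma$ onto a Y-shaped graph. Its central vertex $O$ is joined to the two minima by open edges $I_1,I_3$, and to $P=\pi(\partial S)$ by an open edge $I_2$. We use $g=G$ as the coordinate and arc length on each edge. The point $g\in I_k$ corresponds to a closed orbit $C_k(g)$ of $V$, which encloses a region $D_k(g)$. At $g=0$, the regions $D_1(0),D_3(0)$ are the two lobes and $D_2(0)$ is their union.

For a function $f$ on $\Gamma$, we write $f_k$ for its restriction to $I_k$, and we also write $f$ for $f\circ\pi$.

### Area and flux

Let $dm$ be surface area, $\mathbf n=\nabla F/|\nabla F|$ and $d\mu=dm/|\nabla F|$. Throughout, $\operatorname{div}$ is the divergence on $S$ with respect to $\mu$. For a smooth field $\mathbf c$ and a region $D\subset S$, Stokes' formula gives

$$
\int_D\operatorname{div}(\nabla F\times\mathbf c)\,d\mu
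=-\oint_{\partial D}\mathbf c\cdot d\mathbf l
=-\int_D(\nabla\times\mathbf c)\cdot\mathbf n\,dm .
$$

In particular, $\operatorname{div}V=0$. Since $|V|=|\nabla F|\,|\nabla_SG|$, the coarea formula reads $d\mu=dg\,dl/|V|$. Thus $\pi$ carries $\mu$ to $T_k(g)\,dg$, where

$$T_k(g)=\oint_{C_k(g)}\frac{dl}{|V|}$$

is the period. Each $T_k$ is integrable, because $\mu(S)<\infty$.

The inward flux of $B$ through $C_k(g)$ is

$$
q_k(g)=-\oint_{C_k(g)}BG\,\frac{dl}{|V|}
=-\int_{D_k(g)}\operatorname{div}B\,d\mu
=\int_{D_k(g)}\nabla\times(\nabla F\times\mathbf b)\cdot\mathbf n\,dm. \tag{2}
$$

Put $K=\max|\operatorname{div}B|$. Then $|q_k'|\le KT_k$, so $q_k$ is absolutely continuous up to $g=0$. Also $q_2(0)=q_1(0)+q_3(0)$.

The friction condition of [7] says that $BG<0$. This is necessarily meant away from the critical points, where $BG$ vanishes. We need only the following consequence:

$$
q_k>0\ \text{ on } I_k\cup\{0\}\quad(k=1,2,3),\qquad BG<0\ \text{ on }\partial S. \tag{H}
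$$

In particular, solutions of (1) starting in the interior of $S$ remain there.

### The limit process

The averaged equation and the branching probabilities are

$$
\dot g=-\frac{q_k(g)}{T_k(g)},\qquad p_i=\frac{q_i(0)}{q_1(0)+q_3(0)}\quad(i=1,3). \tag{3}
$$

By (2), these are formulas (3.10), (3.13) and (3.14) of [7].

Since $T_k/q_k$ is integrable near $0$, a solution in $I_2$ reaches $O$ in finite time and can be continued at once into $I_1$ or $I_3$. It never reaches a minimum, because the enclosed area $a=\mu(D_i(g))$ satisfies $\dot a=-q_i\ge-Ka$.

For $i=1,3$, let $\gamma^i(y)$ be the path that starts at $y$, obeys (3), and enters $I_i$ without delay if it meets $O$. If $y\in I_1\cup I_3$, the two paths coincide. If $y$ is a minimum, both are constant. The limit process $Y$ follows $\gamma^i(Y_0)$ with probability $p_i$, the index $i$ being independent of $Y_0$.

We write $\Rightarrow$ for convergence in law in $C([0,\infty),\Gamma)$ with the locally uniform topology. This implies convergence in law on every finite time interval.

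**Theorem 1.** *Assume* (H). *Let the initial point $X_0$ of* (1) *have a density $\rho\in L^1(\mu)$ that does not depend on $\varepsilon$. Then $\pi(X^\varepsilon)\Rightarrow Y$ as $\varepsilon\downarrow0$, where $Y_0=\pi(X_0)$.*

**Corollary 2** (Theorem 3.1 of [7]). *Assume* (H). *Let $x_0$ be an interior point of $S$ with $G(x_0)\neq0$, and let $X_0$ be uniformly distributed in the $\delta$-neighbourhood of $x_0$ in $S$. As first $\varepsilon\downarrow0$ and then $\delta\downarrow0$, the process $\pi(X^\varepsilon)$ converges in law to $Y$ started at $\pi(x_0)$.*

The case considered in [7] is $G(x_0)>0$ and $g_*=G(x_0)+1$.

## 3. Proof

Let $\mathcal D$ be the set of functions on $\Gamma$ that are smooth on the edges and constant near each of the four vertices. It is dense in $C(\Gamma)$. Each $f\in\mathcal D$ is smooth as a function on $S$ and satisfies $Vf=0$.

Fix $f\in\mathcal D$ and $\lambda>0$. With $X^\varepsilon_t(x)$ denoting the flow of (1), put

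$$
u^\varepsilon(x)=\int_0^\infty e^{-\lambda t}f(X^\varepsilon_t(x))\,dt,\qquad
R_\lambda f(y)=\mathbb E_y\int_0^\infty e^{-\lambda t}f(Y_t)\,dt .
$$

Steps 1–3 show that $u^\varepsilon\to R_\lambda f$ weak-$*$ in $L^\infty(\mu)$. Step 4 deduces the theorem.

### Step 1. Weak limits are functions on the graph

The function $v(t,x)=f(X_t^\varepsilon(x))$ is smooth and satisfies $\partial_tv=\varepsilon^{-1}Vv+Bv$. Multiply by $e^{-\lambda t}\varphi(x)$, where $\varphi\in C_c^\infty(\operatorname{int}S)$, and integrate by parts:

$$
\int_S(\lambda u^\varepsilon-f)\,\varphi\,d\mu
=-\int_S u^\varepsilon\,\bigl(\varepsilon^{-1}V\varphi+\operatorname{div}(\varphi B)\bigr)\,d\mu. \tag{4}
$$

Since $|u^\varepsilon|\le\|f\|_\infty/\lambda$, every sequence $\varepsilon\downarrow0$ has a subsequence along which $u^\varepsilon$ converges weak-$*$ to a bounded function $u$. Multiplying (4) by $\varepsilon$ and passing to the limit gives $\int u\,V\varphi\,d\mu=0$.

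On the open annulus $\pi^{-1}(I_k)$, let $\theta\in\mathbb R/\mathbb Z$ be the time along the $V$-orbit from a transversal, divided by the period. Then $V=T_k^{-1}\partial_\theta$ and $d\mu=T_k\,dg\,d\theta$. Hence $\partial_\theta u=0$ as a distribution, and $u=u_k(g)$ almost everywhere on the annulus. The three annuli cover $S$ up to a null set.

### Step 2. The equation on the graph

Now take $\varphi\in\mathcal D$ vanishing near $O_1$, $O_3$ and $P$. Then $V\varphi=0$, so the singular term in (4) is absent.

The inward flux of $\varphi B$ through $C_k(g)$ is $q_k(g)\varphi_k(g)$. By the divergence theorem, $\pi$ therefore carries the signed measure $\operatorname{div}(\varphi B)\,d\mu$ to $-(q_k\varphi_k)'\,dg$. The limit of (4) is thus

$$
\sum_{k}\int_{I_k}(\lambda u_k-f_k)\,\varphi_k\,T_k\,dg=\sum_k\int_{I_k}u_k\,(q_k\varphi_k)'\,dg. \tag{5}
$$

Taking $\varphi$ supported in one edge gives

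$$
-q_ku_k'=(\lambda u_k-f_k)\,T_k \tag{6}
$$

in the sense of distributions. The right side is integrable and $q_k>0$ up to $g=0$. So $u_k$ has a locally absolutely continuous version on $I_k\cup\{0\}$, which we use from now on. In particular it has a limit $u_k(0)$, and (6) holds classically on $I_k$.

Next take $\varphi(O)=1$ and integrate by parts in (5). The integrals cancel by (6), and the boundary terms give

$$q_2(0)u_2(0)=q_1(0)u_1(0)+q_3(0)u_3(0).$$

Equivalently,

$$
u_2(0)=p_1u_1(0)+p_3u_3(0). \tag{7}
$$

### Step 3. Solving the equation

Along a solution $g(t)$ of (3) in an edge, (6) says that

$$\frac d{dt}\bigl[e^{-\lambda t}u_k(g(t))\bigr]=-e^{-\lambda t}f_k(g(t)).$$

Therefore

$$
u_k(g(0))=\int_0^te^{-\lambda s}f_k(g(s))\,ds+e^{-\lambda t}u_k(g(t)). \tag{8}
$$

By continuity, this also holds if the solution starts or ends at $O$.

For $k=1,3$, let $t\to\infty$. Since $u$ is bounded, we obtain $u=R_\lambda f$ on $I_1\cup I_3$, and

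$$u_i(0)=\int_0^\infty e^{-\lambda s}f(\gamma^i_s(O))\,ds\qquad(i=1,3).$$

By (7), $u_2(0)=R_\lambda f(O)$. For $k=2$, take $t$ in (8) to be the time of arrival at $O$. This gives $u=R_\lambda f$ on $I_2$.

Every subsequential limit is therefore $R_\lambda f$, so $u^\varepsilon\to R_\lambda f$ weak-$*$.

### Step 4. Convergence of paths

Since $\frac d{dt}G(X^\varepsilon_t)=BG(X^\varepsilon_t)$, the paths $\pi(X^\varepsilon)$ are Lipschitz with constant $\max|BG|$. Their laws are tight by the Arzelà–Ascoli theorem. Let $Z$ be a subsequential limit in law. For $h\in C(\Gamma)$, Step 3 gives

$$
\int_0^\infty e^{-\lambda t}\,\mathbb E[h(Z_0)f(Z_t)]\,dt
=\lim\int_S\rho\,h\,u^\varepsilon\,d\mu
=\int_0^\infty e^{-\lambda t}\,\mathbb E[h(Y_0)f(Y_t)]\,dt .
$$

This holds for all $\lambda>0$ and $f\in\mathcal D$. Both expectations are bounded and continuous in $t$. By uniqueness of Laplace transforms, $(Z_0,Z_t)$ has the law of $(Y_0,Y_t)$ for every $t$.

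Hence, almost surely,

$$Z_t\in\{\gamma_t^1(Z_0),\ \gamma^3_t(Z_0)\}$$

for all rational $t$, and by continuity for all $t$.

If $Z_0\in I_1\cup I_3$, the two paths coincide and $Z$ is determined. If $Z_0\in I_2$, they agree until the time $\tau(Z_0)$ at which they reach $O$, and afterwards lie in the disjoint open sets $I_1$ and $I_3$. Being continuous, $Z$ equals one of them. For any integer $n>\tau(Z_0)$, it equals $\gamma^i(Z_0)$ exactly when $Z_n\in I_i$. Given $Z_0$, this event has probability $p_i$.

Thus $Z$ has the law of $Y$, which proves Theorem 1. ∎

**Proof of Corollary 2.** For fixed $\delta$, Theorem 1 gives the limit $Y$ with $Y_0=\pi(X_0)$. As $\delta\downarrow0$, we have $Y_0\to\pi(x_0)\ne O$. It remains to note that $y\mapsto\gamma^i(y)$ is continuous at $\pi(x_0)$. Within an edge, changing $y$ only shifts time along a Lipschitz path. Near a minimum, the path stays between $y$ and that minimum. ∎

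## 4. Supplement: regularization by white noise

The proof of the main theorem is complete. Freidlin and Hu also show that white noise selects the same limit [7, Theorems 4.1 and 4.2]. We now obtain these results by the same method.

Let $\sigma_1,\sigma_2,\sigma_3$ be smooth tangent fields that span each tangent plane of $S$. They are the columns of the matrix $\sigma$ in [7]. For $0<\delta\le1$, let $X^{\varepsilon,\delta}$ be the diffusion, stopped on $\partial S$, with generator

$$
L=\varepsilon^{-1}V+B+\tfrac{\delta^2}2\sum_j\sigma_j^2 .
$$

In divergence form,

$$
Lu=\varepsilon^{-1}Vu+\widetilde Bu+\tfrac{\delta^2}2\sum_j\operatorname{div}\bigl((\sigma_ju)\sigma_j\bigr),
\qquad \widetilde B=B-\tfrac{\delta^2}2\sum_j(\operatorname{div}\sigma_j)\sigma_j .
$$

Let $r_k(g)$ be the inward flux of $\widetilde B$ through $C_k(g)$. Let $\beta_k(g)$ be the outward flux of $N=\frac{\delta^2}2\sum_j(\sigma_jG)\sigma_j$, that is,

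$$
\beta_k(g)=\frac{\delta^2}2\oint_{C_k(g)}\sum_j(\sigma_jG)^2\,\frac{dl}{|V|}.
$$

For a function $U$ on $\Gamma$, the divergence theorem shows that the average of $LU$ over the orbit $C_k(g)$ is

$$
\bar LU=T_k^{-1}\bigl[(\beta_kU_k')'-r_kU_k'\bigr].
$$

This is the operator (4.5) of [7].

As in [7] (see also [8, Chapter 8]), $Y^\delta$ denotes the diffusion on $\Gamma$ with generator $\bar L$. Its domain consists of the continuous functions $U$, of class $C^2$ on the edges, such that:

- $U'$ has finite limits at the ends of each edge;
- $\bar LU$ extends continuously to $\Gamma$ and vanishes at $P$;
- $\beta_2U_2'=\beta_1U_1'+\beta_3U_3'$ at $O$.

**Theorem 3.** *Assume* (H).

(a) *If $X_0$ has a fixed density, then $\pi(X^{\varepsilon,\delta})\Rightarrow Y$ as $(\varepsilon,\delta)\to(0,0)$ in any manner.*

(b) *For fixed $\delta$ and any fixed initial law, $\pi(X^{\varepsilon,\delta})\Rightarrow Y^\delta$ as $\varepsilon\downarrow0$.*

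(c) *For a starting point $y_0$ in an open edge, $Y^\delta\Rightarrow Y$ as $\delta\downarrow0$.*

**Proof.** The Itô coefficients of $G(X^{\varepsilon,\delta})$ are bounded uniformly in $\varepsilon$ and $\delta$. The modulus of continuity of $\pi(X^{\varepsilon,\delta})$ is at most twice that of $G(X^{\varepsilon,\delta})$. So the laws of all the projected processes form a tight family.

For $f\in\mathcal D$, the resolvent

$$u^{\varepsilon,\delta}(x)=\mathbb E_x\int_0^\infty e^{-\lambda t}f(X_t^{\varepsilon,\delta})\,dt$$

is the smooth solution of the Dirichlet problem $\lambda u-Lu=f$, $u|_{\partial S}=f(P)/\lambda$. It is bounded by $\|f\|_\infty/\lambda$.

**(a)** Move all derivatives onto $\varphi$. Then (4) holds with an additional term that is $O(\delta^2)$ for each fixed $\varphi$, uniformly in $\varepsilon$. Steps 1–4 apply, with the tightness just proved.

**(b)** Fix $\delta$ and write $u^\varepsilon=u^{\varepsilon,\delta}$. Constants below do not depend on $\varepsilon$. Subtracting a constant from $f$, assume $f(P)=0$. For smooth $v$ vanishing on $\partial S$, we have $\int v\,Vv\,d\mu=0$, and hence

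$$
\int v\,Lv\,d\mu\le-c\|\nabla v\|_2^2+C\|v\|_2^2. \tag{9}
$$

*The limit of the resolvents.* By (9), $u^\varepsilon$ is bounded in $H_0^1(S)$. Along a subsequence it converges, weakly in $H^1_0$ and strongly in $L^2$, to a bounded function $U$. As in Step 1, $U$ is a function on the edges of $\Gamma$. The test functions of Step 2 give

$$
\sum_k\int_{I_k}\bigl[(\lambda U-f)\varphi\,T_k+r_kU'\varphi+\beta_kU'\varphi'\bigr]\,dg=0. \tag{10}
$$

So $U$ is smooth on each edge, and $w=\beta_kU'$ satisfies

$$
w'=(r_k/\beta_k)\,w+(\lambda U-f)\,T_k. \tag{11}
$$

We check the behaviour at the vertices. At $O$ and $P$, the function $\beta_k$ is continuous and positive. At a minimum $O_i$ with value $g_i$, nondegeneracy gives $T_i$ a finite positive limit. Since $r_i$ and $\beta_i$ are integrals of smooth functions over $D_i(g)$, the ratios $r_i/(g-g_i)$ and $\beta_i/(g-g_i)$ have finite limits. The second limit is positive, because

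$$\operatorname{div}N(O_i)=\tfrac{\delta^2}2\sum_j\operatorname{Hess}(G|_S)(\sigma_j,\sigma_j)>0 .$$

Thus $r_k/\beta_k$ is bounded on each edge. By (11) and Gronwall's inequality, $w$ has finite limits at all ends. Hence $U'$ and $U$ have finite one-sided limits at $O$ and $P$.

At a minimum, the limit of $w$ is zero, since otherwise $U$ would diverge logarithmically. As $w'$ is bounded there, $U'=w/\beta_i$ is bounded, so $U$ has a limit. By (11), $w'$ then has a limit, and therefore so does $U'$.

The three limits of $U$ at $O$ agree, because an $H^1$ function cannot jump across a smooth arc of the separatrix. Taking $\varphi(O)=1$ in (10) gives the gluing condition. Finally, $\bar LU=\lambda U-f$ is continuous and vanishes at $P$. Hence $U=R^\delta_\lambda f$, where $R^\delta_\lambda$ is the resolvent of $Y^\delta$, and the whole family $u^\varepsilon$ converges to $U$ in $L^2$.

*Uniform convergence.* We use Nash's argument [11]. Let $\rho_t$ be the density of the diffusion killed on $\partial S$, started from a probability density $\rho_0\in C_c^\infty(\operatorname{int}S)$. Nash's inequality states that

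$$\|v\|_2^4\le C\|\nabla v\|_2^2\,\|v\|_1^2\qquad(v\in H^1_0(S)).$$

Together with (9) and $\|\rho_t\|_1\le1$, it shows that $e(t)=\|\rho_t\|_2^2$ satisfies $e'\le-ce^2+Ce$. Hence $e(t)\le C/t$ for $t\le1$, uniformly in $\rho_0$.

Take $\psi\in\mathcal D$ with $\psi(P)=0$, and put $v=u^\varepsilon-\psi$. Then $\|Lv\|_\infty\le C_\psi$, because $Lu^\varepsilon=\lambda u^\varepsilon-f$ and $V\psi=0$. Consequently

$$\Bigl|\int\rho_0v\,d\mu\Bigr|\le\Bigl|\int\rho_tv\,d\mu\Bigr|+C_\psi t .$$

Taking the supremum over $\rho_0$ gives

$$
\|u^\varepsilon-\psi\|_\infty\le Ct^{-1/2}\|u^\varepsilon-U\|_2+\|U-\psi\|_\infty+C_\psi t .
$$

Let $\varepsilon\to0$, then $t\to0$, then $\psi\to U$ uniformly. It follows that $u^\varepsilon\to U$ uniformly.

By density, the resolvents converge uniformly for every $f\in C(\Gamma)$. Their norms are at most $1/\lambda$, so the iterated resolvents also converge, with limits

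$$R^\delta_{\lambda_1}\bigl(f^{(1)}R^\delta_{\lambda_2}(f^{(2)}\cdots R^\delta_{\lambda_n}f^{(n)})\bigr).$$

By the Markov property, these are the Laplace transforms, in the time increments, of the finite-dimensional distributions. With tightness, this proves (b).

**(c)** First let $Y^\delta_0=Y_0=\pi(X_0)$, where $X_0$ has a density. By (b), choose $\varepsilon(\delta)\le\delta$ so that the laws of $\pi(X^{\varepsilon(\delta),\delta})$ and $Y^\delta$ are within Prokhorov distance $\delta$. Then (a) gives $Y^\delta\Rightarrow Y$.

Given a small $s>0$, choose the density so that $y_0$ lies strictly between $Y_0$ and $Y_s$ on one edge, almost surely. The time $\zeta$ at which $Y^\delta$ hits $y_0$ then satisfies $\mathbb P(\zeta>s)\to0$. By the strong Markov property,

$$
\bigl|\mathbb E R^\delta_\lambda f(Y_0)-R_\lambda^\delta f(y_0)\bigr|
\le\frac{2\|f\|_\infty}{\lambda}\,\mathbb E(1-e^{-\lambda\zeta})\le2\|f\|_\infty s+o(1).
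$$

The same bound holds for $R_\lambda$, and $\mathbb ER^\delta_\lambda f(Y_0)\to\mathbb ER_\lambda f(Y_0)$. Since $s$ is arbitrary, $R^\delta_\lambda f(y_0)\to R_\lambda f(y_0)$.

The laws of $Y^\delta$ started at $y_0$ are tight, since by (b) they lie in the closure of a tight family. The argument of Step 4, with $Z_0=y_0$, identifies every limit as $Y$. ∎

The further results of [7] on metastability, positive genus and multiscale noise are derived there from other published theorems and are not treated here.

## References

[1] V. I. Arnold, Small denominators and problems of stability of motion in classical and celestial mechanics, *Russian Math. Surveys* 18:6 (1963), 85–191.

[2] F. Barret and M. von Renesse, Averaging principle for diffusion processes via Dirichlet forms, arXiv:1307.4248. Corrected and extended in [3].

[3] F. Barret and O. Raimond, An averaging principle for stochastic flows and convergence of non-symmetric Dirichlet forms, arXiv:2003.07587.

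[4] M. Bostan, Transport equations with disparate advection fields. Application to the gyrokinetic models in plasma physics, *J. Differential Equations* 249 (2010), 1620–1663.

[5] M. Brin and M. Freidlin, On stochastic behavior of perturbed Hamiltonian systems, *Ergodic Theory Dynam. Systems* 20 (2000), 55–76.

[6] M. H. Duong, A. Lamacz, M. A. Peletier and U. Sharma, Variational approach to coarse-graining of generalized gradient flows, arXiv:1507.03207.

[7] M. Freidlin and W. Hu, On perturbations of generalized Landau–Lifshitz dynamics, arXiv:1203.0602.

[8] M. Freidlin and A. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.

[9] J. Henrard, Capture into resonance: an extension of the use of adiabatic invariants, *Celestial Mech.* 27 (1982), 3–22.

[10] H. Ishii and P. E. Souganidis, A pde approach to small stochastic perturbations of Hamiltonian flows, *J. Differential Equations* 252 (2012), 1748–1775.

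[11] J. Nash, Continuity of solutions of parabolic and elliptic equations, *Amer. J. Math.* 80 (1958), 931–954.

[12] A. Neishtadt, Averaging method for systems with separatrix crossing, *Nonlinearity* 30 (2017), 2871–2917; arXiv:1705.04347.

[13] G. Wolansky, Limit theorem for a dynamical system in the presence of resonances and homoclinic orbits, *J. Differential Equations* 83 (1990), 300–335.
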